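# The Stratonovich hyperbolic Anderson model in every dimension: well-posedness, tails and moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hu solved the wave equation with a time-independent Gaussian potential under Dalang's condition, for dimension $d\le3$ and nonnegative covariance. We remove both restrictions and prove uniqueness among finite-energy solutions. Under a logarithmic strengthening of Dalang's condition, we then find the sharp logarithmic asymptotics of the tail of the solution and of its absolute moments of every real order $p>0$. These results hold in every dimension, with no sign or homogeneity assumption on the covariance.

## 1. Introduction

Let $d\ge1$ and let $\mu\ne0$ be a nonnegative symmetric tempered measure on $\mathbb R^d$. Let $W$ be the centered stationary Gaussian noise with
$$\mathbb E\,W(f)^2=Q(f):=\int|\hat f(\xi)|^2\mu(d\xi),\qquad \hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx .$$
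Its covariance is the distribution $\gamma(x)=\int e^{i\xi\cdot x}\mu(d\xi)$. With $\Box=\partial_t^2-\Delta$, we study
$$\Box u=Wu,\qquad u(0,\cdot)=1,\qquad\partial_tu(0,\cdot)=0, \tag{1}$$
where the product is the ordinary (Stratonovich) one.

Let $W_\varepsilon$ be $W$ smoothed by the Fourier multiplier $e_\varepsilon(\xi)=e^{-\varepsilon|\xi|^2/2}$, and let $u_\varepsilon$ be the classical solution of (1) with potential $W_\varepsilon$. Put $D(k)=\int(k^2+|\xi|^2)^{-1}\mu(d\xi)$. Dalang's condition is
$$D(1)<\infty. \tag{D}$$

### 1.1 Previous results

Balan [2] constructed a solution for $d\le2$ under a stronger condition than (D). Chen, Deya, Song and Tindel [6] proved existence and uniqueness for $d\le2$ and sufficiently regular space-time noise.

Chen and Hu [7] assume **$d\le3$ and $\gamma\ge0$**. They prove that (D) gives existence, and that (D) is necessary for a square-integrable solution that has a Stratonovich expansion. When $\gamma$ is also homogeneous of degree $-\alpha$, with $0<\alpha<2\wedge d$ or $\alpha=d=1$, they identify the growth of the logarithm of the $p$-th moment as
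$$\frac{3-\alpha}2\Big(\frac{2\sqrt{\mathcal M}}{4-\alpha}\,pt\Big)^{\frac{4-\alpha}{3-\alpha}},\qquad \mathcal M=\sup_{\|g\|_{L^2}=1}\Big\{Q(g^2)^{1/2}-\int|\nabla g|^2\Big\}. \tag{2}$$
Here either $p$ is a fixed integer and $t\to\infty$, or $t$ is fixed and $p\to\infty$.

Guo, Song and Wu [10] point out a gap in the large-time lower bound of [7]. They prove (2) for $\mathbb Eu$ and for $\mathbb E|u|^p$ with real $p\ge2$. They work with a nonnegative fundamental solution and a homogeneous covariance $\gamma=K*K$, $K\ge0$.

For the Skorohod equation, which is a different model, sharp asymptotics are due to Balan, L. Chen and X. Chen [3], and to Wang, Xia and Zheng [14] for rough noise in $d=1$. For time-dependent Stratonovich noise, the first and second moments are studied in [5] and [4].

### 1.2 New results

Let $G(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ and $\mathcal Gf(t)=\int_0^tG(t-s)f(s)\,ds$. By finite propagation speed, these operators act on locally square-integrable functions in every dimension. Write $B_R=\{|x|<R\}$.

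A *finite-energy solution* of (1) is a measurable random field $v$ such that:

* almost surely $v\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc}(\mathbb R^d))$;
* as $\varepsilon\to0$, $\mathcal G(W_\varepsilon v)\to v-1$ in measure on $\Omega\times[0,T]\times B_R$, for all $T,R$.

**Theorem 1.** *Let $d\ge1$ and $\mu$ be arbitrary.*

*(a) Assume (D). Then (1) has a unique finite-energy solution $u$. It has a continuous version and is the sum of the Stratonovich expansion. For all $p,T<\infty$,*
$$u_\varepsilon(t,x)\to u(t,x),\qquad \mathcal G(W_\varepsilon u)(t,x)\to u(t,x)-1$$
*in $L^p(\Omega)$, uniformly on $[0,T]\times\mathbb R^d$.*

*(b) If (D) fails, then $\mathbb Eu_\varepsilon(t,x)\to+\infty$ for every $t>0$ and every $x$.*

In particular, for $d\le3$, $u$ is a mild solution in the sense of [7]. Part (b) does not assume any expansion of a solution.

Write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm and $\|g\|_{(k)}^2=\|\nabla g\|^2+k^2\|g\|^2$. Define
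$$I(k)=\inf_{0\neq g\in C_c^\infty(\mathbb R^d;\mathbb R)}\frac{\|g\|_{(k)}^4}{2Q(g^2)},\qquad \Phi(\beta)=\sup_{k>0}\{\beta k-I(k)\}.$$
Some of our upper bounds use a logarithmic strengthening of (D):
$$\int_{|\xi|>K}|\xi|^{-2}\mu(d\xi)=o\big((\log K)^{-2}\big),\qquad K\to\infty. \tag{D+}$$
It holds whenever $\int(1+|\xi|^2)^{-\eta}d\mu<\infty$ for some $\eta<1$.

**Theorem 2 (tails).** *Assume (D+). Along any sequence of pairs $(k,t)$ such that*
$$k\to\infty,\qquad\inf t>0,\qquad D(k)\log(2+t)=o(k^2), \tag{3}$$
*we have*
$$\log\mathbb P\big(|u(t,x)|>e^{kt}\big)\sim-I(k).$$
*The lower bound on the probability needs only (D).*

**Theorem 3 (moments).** *Assume (D+), and fix $p_0,t_0>0$ and $\delta\in(0,1)$. For all real $p\ge p_0$ and $t\ge t_0$ with $pt$ sufficiently large,*
$$\Phi\big((1-\delta)pt\big)\le\log\mathbb E|u(t,x)|^p\le\Phi\big((1+\delta)pt\big).$$
*The lower bound, and the upper bound for $p\le2$, need only (D). Under (D) we also have $\mathbb Eu(2t,x)=2\,\mathbb Eu(t,x)^2-1$.*

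**Corollary 4.** *Let $d\ge1$, and let $pt\to\infty$ with $p$ and $t$ bounded away from zero.*

*(a) Suppose that $\mu(cA)=c^\alpha\mu(A)$ for all $c>0$, where $0<\alpha<2$. Then $\log\mathbb E|u(t,x)|^p$ is asymptotic to (2). So is $\log\mathbb Eu(t,x)$, with $p=1$. For fixed $t>0$,*
$$\log\mathbb P(|u(t,x)|>z)\sim-\frac12\Big(\frac{\log z}{t\sqrt{\mathcal M}}\Big)^{4-\alpha},\qquad z\to\infty .$$

*(b) If $\gamma(0)=\mu(\mathbb R^d)<\infty$, then $\log\mathbb E|u(t,x)|^p\sim\frac34(\gamma(0)/2)^{1/3}(pt)^{4/3}$.*

Newly covered noises include Riesz kernels in $d\ge4$ and the derivative of fractional Brownian motion with any Hurst index $H\in(0,\frac12)$, for which $\alpha=2-2H$. Even for the noises of [7, 10], those papers do not contain uniqueness, the tail asymptotics, the absolute moments of order $p<2$, or the joint limit in $(p,t)$.

We do not treat signed odd moments of order at least three, and we do not know whether (D+) can always be replaced by (D).

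### 1.3 Method

No result of [7, 10] is used. We replace positivity by energy estimates, after writing the noise as a function plus a divergence. This is the idea of the Lieb–Yamazaki bound for the polaron [13]. Energy methods have also been used for the renormalized white-noise equation; see [15].

Stationarity turns energy bounds into second-moment bounds, as in the high-dimensional theory of Conus and Dalang [8]. The main difficulty is a sharp *pointwise* bound, because finite energy does not control point values when $d\ge2$. Section 5 obtains it by translating only the low frequencies of the noise in a complex direction and averaging over the high frequencies.

That principal eigenvalues govern growth is familiar from the parabolic model [9]. Our lower bound tests the wave against a ground state, as does [14], and uses Kannai's transmutation formula [12].

## 2. Preliminaries

Constants $C,c>0$ depend only on $d$. Constants $C_\mu,c_\mu$ may also depend on $\mu$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm.

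### Smooth wave equations

For a smooth complex potential $F$, the Cauchy problem for $\Box-F$ with smooth data and source has a unique smooth solution, and propagation speed is at most one. Let $u[F]$ be the solution of $\Box u=Fu$ with data $(1,0)$.

Given smooth $Y,F_1,\dots,F_n$, set $U_0=u[Y]$ and define $U_n=U_n[Y;F_1,\dots,F_n]$ by
$$(\Box-Y)U_n=F_nU_{n-1},\qquad U_n(0)=\partial_tU_n(0)=0 .$$

We have $\|G(t)\|_{H^j\to H^j}\le t$ and $\|Ff\|_{H^j}\le C_j\|F\|_{C^j}\|f\|_{H^j}$. Picard iteration, finite speed and Sobolev embedding therefore give the following standard facts:

* $F\mapsto u[F](t,x)$ is entire on $C^j(x+\overline B_{t+1})$ for $j>d/2$;
* $U_n(t,x)$ and its derivatives are continuous $n$-linear functions of $F_1,\dots,F_n\in C^\infty$;
* $u[Y+F]=\sum_{n\geq0}U_n[Y;F,\dots,F]$, and each term is entire in $Y$.

### Gaussian facts

Let $\mathcal P_n$ be the sum of the Wiener chaoses of order at most $n$. It is closed under convergence in probability. For $p\ge2$ and $\zeta$ in the first chaos,
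$$\|F\|_p\le p^{n/2}\|F\|_2\quad(F\in\mathcal P_n),\qquad\|\zeta F\|_2\le2\sqrt n\,\|\zeta\|_2\|F\|_2\quad(F\in\mathcal P_{n-1}). \tag{4}$$
The first inequality is hypercontractivity. The second holds because multiplication by $\zeta$ is the sum of a creation and an annihilation operator. See [11] for these facts.

A continuous $n$-linear function of smooth jointly Gaussian fields lies in $\mathcal P_n$. To see this, cut the fields off and approximate them by partial Fourier sums.

### Decomposition of the noise

Call a multiplier $m$ with $m(-\xi)=\overline{m(\xi)}$ *smoothing* if $\int(1+|\xi|)^j|m|^2d\mu<\infty$ for all $j$. Then $W^m=m(-i\nabla)W$ is a smooth real stationary field. For $k>0$, put
$$V=k^2(k^2-\Delta)^{-1}W^m,\qquad X=-\nabla(k^2-\Delta)^{-1}W^m .$$
Then
$$W^m=V+\nabla\cdot X,\qquad k^{-2}\mathbb EV(x)^2+\mathbb E|X(x)|^2=\rho_k(m)^2:=\int\frac{|m|^2\,d\mu}{k^2+|\xi|^2}. \tag{5}$$

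For real smooth $F$, define
$$N_{k,R}(F)=\sup\Big\{\Big|\int Fg^2\Big|:\ g\in C_c^\infty(B_R;\mathbb R),\ \|g\|_{(k)}=1\Big\}.$$
By polarization, $|\int Fg\bar h|\le N_{k,R}(F)\|g\|_{(k)}\|h\|_{(k)}$ for $g,h\in H_0^1(B_R)$.

**Lemma 5.** *For smoothing $m$ and real $g\in C_c^\infty$,*
$$\Big\|\int W^mg^2\Big\|_2\le\frac{2\rho_k(m)}k\|g\|_{(k)}^2,\qquad \mathbb EN_{k,R}(W^m)\le\frac{C\rho_k(m)}k\sqrt{\log(2+kR)} .$$

*Proof.* Let $\Xi=(k^{-2}V^2+|X|^2)^{1/2}$. Integration by parts gives $|\int W^mg^2|\le2\|\Xi g\|\,\|g\|_{(k)}$. Together with (5), this proves the first bound.

Cover $B_R$ by $J\le(2+2kR)^d$ disjoint cubes $P$ of side $1/k$. Let $\Xi_P=(|P|^{-1}\int_P\Xi^{d+2})^{1/(d+2)}$. Hölder's inequality and the rescaled embedding $H^1(P)\subset L^{2+4/d}(P)$ give
$$\int_P\Xi^2g^2\le C\,\Xi_P^2\int_P\big(g^2+k^{-2}|\nabla g|^2\big).$$
Hence $N_{k,R}(W^m)\le Ck^{-1}\max_P\Xi_P$. For $q=d+2+\log J$,
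$$\mathbb E\max_P\Xi_P\le\big(J\,\mathbb E\,\Xi(0)^q\big)^{1/q}\le C\sqrt q\,\rho_k(m).\qquad\blacksquare$$

Assume (D). Letting $m=e_\varepsilon\to1$ in Lemma 5 and using the definition of $I$, we get
$$\frac{k^2}{8D(k)}\le I(k),\qquad I(k)\le I(ak)\le a^4I(k)\quad(a\ge1). \tag{6}$$
Also $I(1)<\infty$, because $\mu\ne0$.

The Borell–TIS inequality [1, Theorem 2.1.1] says that the supremum of a bounded centered Gaussian family with variances at most $\sigma^2$ exceeds its mean by $s$ with probability at most $e^{-s^2/(2\sigma^2)}$. For smoothing $m$ with $|m|\le1$, it gives
$$\mathbb P\big(N_{k,R}(W^m)>\mathbb EN_{k,R}(W^m)+s\big)\le e^{-s^2I(k)}. \tag{7}$$

## 3. Energy estimates

**Lemma 6.** *Let $k,T,R>0$ and $0<\delta\le\frac12$. Let $Y=Y_1+Y_2$, where $Y_1,Y_2$ are smooth, $Y_1$ is real, and*
$$N_{k,R}(Y_1)\le1-\delta,\qquad\sup_{B_R}|Y_2|\le k/T. \tag{8}$$
*Let $v$, $f$ and the vector field $a$ be smooth, with compact support in $[0,T]\times B_R$. Suppose that $(\Box-Y)v=f+\nabla\cdot a$. Put*
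$$\mathcal E^2=\|\dot v\|^2+k^2\|v\|^2+\|v\|_{(k)}^2-\int Y_1|v|^2+2\operatorname{Re}\langle a,\nabla v\rangle+\frac3\delta\|a\|^2 .$$
*Then*
$$\mathcal E^2\ge\|\dot v\|^2+k^2\|v\|^2+\frac\delta2\|\nabla v\|^2+\frac1\delta\|a\|^2, \tag{9}$$
*and, with $k'=k+1/T$,*
$$e^{-k't}\mathcal E(t)\le\mathcal E(0)+5\delta^{-1/2}\int_0^te^{-k's}\big(\|f(s)\|+\|\dot a(s)\|\big)\,ds .$$

*Proof.* Inequality (9) follows from (8) and $2|\langle a,\nabla v\rangle|\le\frac\delta2\|\nabla v\|^2+\frac2\delta\|a\|^2$.

When we differentiate $\mathcal E^2$, the terms $\operatorname{Re}\langle\dot v,\nabla\cdot a\rangle$ and $\operatorname{Re}\langle a,\nabla\dot v\rangle$ cancel. What remains is
$$\frac12\frac d{dt}\mathcal E^2=\operatorname{Re}\langle\dot v,\,2k^2v+Y_2v+f\rangle+\operatorname{Re}\langle\dot a,\,\nabla v+3\delta^{-1}a\rangle .$$
By (9), $2k\|v\|\|\dot v\|\le\mathcal E^2$. So the right side is at most $k'\mathcal E^2+5\delta^{-1/2}\mathcal E\,(\|f\|+\|\dot a\|)$. Gronwall's inequality finishes the proof. $\blacksquare$

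**Proposition 7.** *Let $kT\ge1$, and let $Y$ be deterministic and satisfy (8) with $R=5T$. Let $m_1,\dots,m_n$ be smoothing, $n\ge0$, and set $U_n=U_n[Y;W^{m_1},\dots,W^{m_n}]$. For $0\le t\le T$,*
$$\Big(\frac1{|B_T|}\,\mathbb E\int_{B_T}\big(|U_n(t)|^2+k^{-2}|\nabla_{t,x}U_n(t)|^2\big)\Big)^{1/2}\le\Big(\frac C\delta\Big)^{n+1}e^{kT}\frac{T^n}{\sqrt{n!}}\prod_{j=1}^n\rho_k(m_j).$$

*Proof.* Choose $\chi\in C_c^\infty(B_{3T})$ with $0\le\chi\le1$, $\chi=1$ on $B_{2T}$ and $|\nabla\chi|\le2/T$. Define $v_j$ by the same recursion as $U_j$, but give $v_0$ the data $(\chi,0)$. For $t\le T$, the function $v_j(t)$ is supported in $B_{4T}$ and equals $U_j(t)$ on $B_T$.

Write $W^{m_j}=V_j+\nabla\cdot X_j$ as in (5), and let $\rho_j=\rho_k(m_j)$. Then $(\Box-Y)v_j=f_j+\nabla\cdot a_j$, where $f_0=0$, $a_0=0$ and
$$a_j=X_jv_{j-1},\qquad f_j=V_jv_{j-1}-X_j\cdot\nabla v_{j-1}\qquad(j\ge1).$$
Let $\mathcal E_j$ be the corresponding energy. The noise does not depend on time, so $\dot a_j=X_j\dot v_{j-1}$.

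The values of $v_{j-1}$ and of its derivatives lie in $\mathcal P_{j-1}$. Apply the second inequality of (4) at each point, integrate in space, and use (5) and (9). This gives
$$\big(\mathbb E(\|f_j\|+\|\dot a_j\|)^2\big)^{1/2}\le C\delta^{-1/2}\sqrt j\,\rho_j\|\mathcal E_{j-1}\|_2 .$$

Set $y_j(t)=e^{-k't}\|\mathcal E_j(t)\|_2/(k|B_T|^{1/2})$. Lemma 6 and Minkowski's inequality yield
$$y_0(t)\le y_0(0),\qquad y_j(t)\le y_j(0)+C\delta^{-1}\sqrt j\,\rho_j\int_0^ty_{j-1}(s)\,ds .$$

Initially, $\mathcal E_0(0)^2\le3\|\chi\|_{(k)}^2$, $\mathcal E_1(0)^2=3\delta^{-1}\|X_1\chi\|^2$, and $\mathcal E_j(0)=0$ for $j\ge2$. Since $1/k\le T$, we obtain $y_0\le C$ and $y_1\le C\delta^{-1}\rho_1T$ on $[0,T]$. By induction, for $n\ge1$,
$$y_n(t)\le(C/\delta)^n\sqrt{n!}\;\rho_1\cdots\rho_n\,\frac{T\,t^{n-1}}{(n-1)!}.$$
Now use $n\le2^n$ and (9). $\blacksquare$

## 4. Proof of Theorem 1

Let $S_n[m_1,\dots,m_n]=U_n[0;W^{m_1},\dots,W^{m_n}]$. This field is stationary in $x$, so the spatial average in Proposition 7 equals the expectation at any one point. With (4), for $p\ge2$ and $kT\ge1$,
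$$\sup_{t\le T,\,x}\big(\|S_n(t,x)\|_p+k^{-1}\|\nabla_{t,x}S_n(t,x)\|_p\big)\le Ce^{kT}\frac{(CT\sqrt p)^n}{\sqrt{n!}}\prod_{j=1}^n\rho_k(m_j). \tag{10}$$
This does not require (D). We have $u_\varepsilon=\sum_nS_n[e_\varepsilon,\dots,e_\varepsilon]$.

### Existence

Under (D), $\rho_k(e_\varepsilon-1)\to0$ and $\rho_k(e_\varepsilon)^2\le D(k)$. By multilinearity and (10), $S_n$ extends continuously to the $\rho_k$-closure of the smoothing multipliers, which contains the constant $1$. The field $S_n[1,\dots,1]$ is, by definition, the $n$-th multiple Stratonovich integral.

The right side of (10) is summable in $n$. Thus
$$u_\varepsilon\to u:=\sum_{n\ge0}S_n[1,\dots,1]$$
in the norm on the left of (10). Convergence in that norm implies convergence in $L^p(\Omega;W^{1,p}((0,T)\times B_R))$ for every $R$. Taking $p>d+1$, we see that all these limits have continuous versions, which we use from now on. In particular $u$ has locally finite energy.

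For smoothing multipliers,
$$\mathcal G\big(W_\varepsilon S_n[m_1,\dots,m_n]\big)=S_{n+1}[m_1,\dots,m_n,e_\varepsilon].$$
The map $v\mapsto\mathcal G(W_\varepsilon v)$ is continuous from $L^4(\Omega;L^4_{\rm loc})$ to $L^2(\Omega;L^2_{\rm loc})$. Letting $m_1,\dots,m_n\to1$ and summing over $n$ therefore gives
$$\mathcal G(W_\varepsilon u)=\sum_{n\ge0}S_{n+1}[1,\dots,1,e_\varepsilon].$$
By (10), the right side tends to $u-1$ in the stated sense.

For $d\le3$, the kernel of $G(t)$ is a finite measure. The pointwise integral defining $\mathcal G(W_\varepsilon u)$ is then continuous, so it agrees with the version just used.

### Uniqueness

Choose $\varepsilon_j\downarrow0$ with $\sum_j\rho_1(e_{\varepsilon_{j+1}}-e_{\varepsilon_j})<\infty$, and put $F_j=W_{\varepsilon_j}$. By Lemma 5, almost surely, for every $R$,
$$\eta_i(R):=\sup_{j\ge i}N_{1,R}(F_j-F_i)\to0\qquad(i\to\infty). \tag{11}$$
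For $k\ge1$ we have $N_{k,R}\le N_{1,R}$ and $N_{k,R}(F)\le k^{-2}\sup_{B_R}|F|$. Hence, for each $R$, there is a random $k$ with $\sup_jN_{k,R}(F_j)\le\frac12$.

Let $v$ be the difference of two finite-energy solutions. By (11), $F_jv$ is Cauchy in $L^2_{\rm loc}([0,\infty);H^{-1}_{\rm loc})$. Since $G(t)$ maps $H^{-1}$ to $L^2$, the sequence $\mathcal G(F_jv)$ converges in $L^2_{\rm loc}$. By the definition of a solution, its limit is almost surely $v$. Consequently, for every $\psi\in C_c^\infty([0,\infty)\times\mathbb R^d)$,
$$\iint v\,\Box\psi=\lim_j\iint F_jv\psi .$$

Given $f\in C_c^\infty((0,T)\times B_L)$, solve $(\Box-F_i)\psi_i=f$ backwards, with $\psi_i=0$ for $t\ge T$. On $[0,T]$, $\psi_i$ is supported in $B_{L+T}$. Put $R=L+T+1$.

Lemma 6, with time reversed, $a=0$, $Y_2=0$ and $\delta=\frac12$, bounds $\psi_i$ in $L^\infty([0,T];H^1)$ uniformly in $i$. Therefore
$$\iint vf=\lim_j\iint(F_j-F_i)v\psi_i=O(\eta_i(R)).$$
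Letting $i\to\infty$ gives $v=0$. This proves (a).

### A spectral representation

Fix $\varepsilon>0$; we do not assume (D) here. We claim that, for $0<\tau\le t$,
$$\mathbb Eu_\varepsilon(t,0)\ge\tfrac12\big(\mathbb Eu_\varepsilon(\tau,0)\big)_+^{t/\tau}-2,\qquad \mathbb Eu_\varepsilon(2t,0)=2\,\mathbb Eu_\varepsilon(t,0)^2-1. \tag{12}$$

Let $H_R=\Delta+\chi_RW_\varepsilon$ on $L^2(\mathbb R^d)$, where $\chi_R$ is smooth and $1_{B_R}\le\chi_R\le1_{B_{R+1}}$. Let $w_R=\cosh(t\sqrt{H_R})1_{B_R}$.

By finite speed, $w_R=u_\varepsilon(t)$ on $B_{R-t}$. Outside $B_{R-t}$ it equals $\cosh(t\sqrt{H_R})1_{B_R\setminus B_{R-2t}}$, whose squared norm is at most
$$|B_R\setminus B_{R-2t}|\,e^{2t\sqrt{M_R}},\qquad M_R=\sup_{B_{R+1}}|W_\varepsilon| .$$
Covering $B_{R+1}$ by unit balls gives $\mathbb Ee^{aM_R}=O(R^d)$ for every $a>0$. By Jensen's inequality, $\mathbb Ee^{2t\sqrt{M_R}}=R^{o(1)}$. Hence
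$$\mathbb E\|w_R-u_\varepsilon(t)1_{B_R}\|^2=o(R^d).$$

Let $\nu_R$ be the expected spectral measure of $H_R$ in the unit vector $|B_R|^{-1/2}1_{B_R}$. It is a probability measure. The last estimate and stationarity give
$$\int\big(\cosh(t\sqrt\lambda)\big)^j\,\nu_R(d\lambda)\to\mathbb Eu_\varepsilon(t,0)^j,\qquad j=1,2 .$$

For every real $\lambda$ we have $\cosh(t\sqrt\lambda)\ge\frac12(\cosh(\tau\sqrt\lambda))_+^{t/\tau}-2$. Jensen's inequality now gives the first part of (12). The identity $\cosh2z=2\cosh^2z-1$ gives the second.

### Necessity of (D)

Put
$$\sigma=\tau^2\rho_{1/\tau}(e_\varepsilon)^2=\int\frac{\tau^4e_\varepsilon^2}{1+\tau^2|\xi|^2}\,d\mu ,$$
and abbreviate $S_n=S_n[e_\varepsilon,\dots,e_\varepsilon]$. We have $\mathbb ES_1=0$. Since $G(s)1=s$,
$$\mathbb ES_2(\tau,0)=\int_0^\tau(\tau-s)\int\frac{1-\cos(s|\xi|)}{|\xi|^2}e_\varepsilon^2\,d\mu\,ds=\int\frac{\cos(\tau|\xi|)-1+\tau^2|\xi|^2/2}{|\xi|^4}e_\varepsilon^2\,d\mu\ge c\sigma .$$
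By (10) with $T=1/k=\tau$, we have $\sum_{n\ge3}\|S_n(\tau,0)\|_2\le C\sigma^{3/2}$ when $\sigma\le1$. So there are $\sigma_0,c_0>0$, depending only on $d$, such that $\sigma=\sigma_0$ implies $\mathbb Eu_\varepsilon(\tau,0)\ge1+c_0$.

As a function of $\tau$, $\sigma$ increases continuously from $0$ to $\infty$. Let $\tau_\varepsilon$ be the time at which it equals $\sigma_0$. If (D) fails, then for each fixed $\tau$ we have $\sigma\to\infty$ as $\varepsilon\to0$. Hence $\tau_\varepsilon\to0$. By (12),
$$\mathbb Eu_\varepsilon(t,0)\ge\tfrac12(1+c_0)^{t/\tau_\varepsilon}-2\to\infty .\qquad\blacksquare$$

## 5. The upper bound in Theorem 2

By stationarity we take $x=0$. Limits are along a sequence satisfying (3), and inequalities are asserted for all sufficiently late terms, uniformly in $\varepsilon$.

Condition (3) is preserved when $k$ is multiplied by a positive constant. Together with (6), it implies
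$$D(k)\log(2+5kt)=o(k^2),\qquad\log(k+t)=o(I(k)),\qquad\log(k+t)=o(kt). \tag{13}$$

Fix $\delta\in(0,\frac14)$ and put $K=\exp(\delta kt/(8d))$. Then $k+t+1/t=K^{o(1)}$. Split $W_\varepsilon=Y+Z$, where $Y$ has multiplier $e_\varepsilon1_{\{|\xi|\le K\}}$ and $Z$ has multiplier $m=e_\varepsilon1_{\{|\xi|>K\}}$. These two fields are independent. By (D+),
$$\rho:=\rho_k(m)=o\big(1/(kt)\big). \tag{14}$$

**Step 1: a good event for $Y$.** The field $Y$ has bounded spectrum, so it extends to an entire function on $\mathbb C^d$. For $|\operatorname{Im}z|\le2/K$,
$$\mathbb E|\nabla Y(z)|^2\le e^4K^2\mu(\overline B_K)\le C_\mu K^4 .$$
Let $M$ be the supremum of $|\nabla Y(z)|$ over $|\operatorname{Re}z|\le5t$, $|\operatorname{Im}z|\le1/K$. Apply the sub-mean-value inequality to $|\nabla Y|^q$ on balls of radius $1/K$, with $q=k^4$. This gives
$$\mathbb EM^q\le CK^d(5t+1)^d\big(C_\mu\sqrt q\,K^2\big)^q\le K^{3q}.$$
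By Markov's inequality and (6), $\mathbb P(M>K^4)\le K^{-k^4}\le e^{-I(k)}$.

By Lemma 5 and (13), $\mathbb EN_{k,5t}(Y)\to0$. Hence, by (7), the event
$$\mathcal A=\{N_{k,5t}(Y)\le1-\delta,\ M\le K^4\}$$
satisfies $\mathbb P(\mathcal A^c)\le2e^{-(1-2\delta)^2I(k)}$.

**Step 2: from a spatial average to a point.** Fix a realization of $Y$ in $\mathcal A$, and write $\mathbb E_Z$ for expectation over $Z$. Put $r=K^{-5}$, so that $r\le t$. For $y\in\mathbb R^d$ with $|y|\le r$,
$$\sup_{B_{5t}}|Y(\cdot+iy)-Y|\le Mr\le1/K\le k/t .$$
Thus Proposition 7 applies, with $T=t$, to the potential $Y(\cdot+iy)$.

Consider the entire function
$$f_n(z)=U_n[Y(\cdot+z);Z,\dots,Z](t,0),\qquad z\in\mathbb C^d .$$
We have $u_\varepsilon(t,0)=\sum_nf_n(0)$. Translation covariance of the wave equation gives
$$f_n(x+iy)=U_n\big[Y(\cdot+iy);Z(\cdot-x),\dots,Z(\cdot-x)\big](t,x).$$
The field $Z(\cdot-x)$ has the same law as $Z$. The sub-mean-value inequality for $|f_n|^2$ therefore yields
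$$\mathbb E_Z|f_n(0)|^2\le Cr^{-2d}\int_{|y|<r}\int_{|x|<r}\mathbb E_Z\big|U_n[Y(\cdot+iy);Z,\dots,Z](t,x)\big|^2\,dx\,dy .$$
Enlarge the $x$-domain to $B_t$ and apply Proposition 7. Since $C\delta^{-1}(t/r)^{d/2}\le K^{3d}$, we get
$$\big(\mathbb E_Z|f_n(0)|^2\big)^{1/2}\le K^{3d}e^{kt}\,\frac{(Ct\rho/\delta)^n}{\sqrt{n!}} .$$

**Step 3: high conditional moments.** As a function of $Z$, $f_n(0)$ lies in $\mathcal P_n$. Use (4) and the bound $\sum_na^n/\sqrt{n!}\le2e^{a^2}$. For every $q\ge2$,
$$\big(\mathbb E_Z|u_\varepsilon(t,0)|^q\big)^{1/q}\le2K^{3d}\exp\big(kt+Cqt^2\rho^2/\delta^2\big).$$
Now take $q=2+2I(k)/(\delta kt)$. By (6), (14) and $\inf t>0$,
$$qt^2\rho^2=o\big(k^{-2}+k/t\big)=o(kt).$$
Since $K^{3d}=e^{3\delta kt/8}$, the conditional $L^q$ norm is at most $e^{(1+\delta/2)kt}$. Markov's inequality gives
$$\mathbb P_Z\big(|u_\varepsilon(t,0)|>e^{(1+\delta)kt}\big)\le e^{-q\delta kt/2}\le e^{-I(k)} .$$

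Add $\mathbb P(\mathcal A^c)$ and let $\varepsilon\to0$. We obtain
$$\mathbb P\big(|u(t,0)|>e^{(1+\delta)kt}\big)\le3e^{-(1-2\delta)^2I(k)} .$$
Replace $k$ by $k/(1+\delta)$, use (6), and let $\delta\to0$. This proves the upper bound. $\blacksquare$

## 6. The lower bound in Theorem 2

A wave can change sign, so a large eigenvalue need not make it large at a prescribed point. The next deterministic lemma shows that, at a prescribed time, it is large on a set that is not too small.

**Lemma 8.** *There is $b=b(d)$ with the following property. Let $F$ be real and smooth. Let $k,t>0$, $\ell\ge\max(2,t,1/t)$ and $R=9\ell^3$. Suppose that:*

1. *$\int Fg^2\ge\|g\|_{(k)}^2$ for some real nonzero $g\in C_c^\infty(B_1)$;*
2. *$N_{\ell,R}(F)\le\frac12$;*
3. *$kt\ge b\log\ell$.*

*Then $\{x\in B_R:|u[F](t,x)|\ge\ell^{-b}e^{kt}\}$ has Lebesgue measure at least $\ell^{-b}$.*

*Proof.* **Choice of a ball.** Let $\kappa(r)^2$ be the top Dirichlet eigenvalue of $\Delta+F$ on $B_r$. By hypotheses 1 and 2, $k\le\kappa(r)\le\ell$ for $1\le r\le R$. The function $\kappa(r)$ is nondecreasing.

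The radii $1+5tj$, $0\le j\le\lceil\ell t\rceil$, lie in $[1,R]$. By the pigeonhole principle, two consecutive ones, $r$ and $r+5t$, satisfy
$$\kappa:=\kappa(r+5t)\le\kappa(r)+1/t .$$
Let $H=\Delta+F$ on $B_{r+5t}$ with Dirichlet boundary conditions, and let $\mathsf C(s)=\cosh(s\sqrt H)$. Then $\|\mathsf C(s)\|\le e^{\kappa|s|}$.

Choose $\chi\in C_c^\infty(B_{r+3t})$ with $0\le\chi\le1$, $\chi=1$ on $B_{r+2t}$ and $|\nabla\chi|\le2/t$. By finite speed, $v:=\mathsf C(t)\chi$ equals $u[F](t,\cdot)$ on $B_{r+t}$. Put $A=\|v\|_{L^2(B_{r+t})}$.

**A lower bound on $A$.** Let $\phi\ge0$ be the principal eigenfunction on $B_r$, with $\|\phi\|=1$, extended by zero. We have
$$\|\nabla\phi\|^2\le\int F\phi^2\le\tfrac12\big(\|\nabla\phi\|^2+\ell^2\big),$$
so $\|\nabla\phi\|\le\ell$. Nash's inequality $\|\phi\|^{1+2/d}\le C\|\nabla\phi\|\,\|\phi\|_{L^1}^{2/d}$ gives $\int\phi\ge c\ell^{-d/2}$.

Set $\tau=3t/(4\kappa)$, so that $\tau(\kappa^2-\kappa(r)^2)\le\frac32$. Dirichlet Schrödinger semigroups are positive and increase with the domain. Hence
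$$\langle\phi,e^{\tau H}\chi\rangle\ge e^{\tau\kappa(r)^2}\int\phi\ge c\ell^{-d/2}e^{\tau\kappa^2}.$$

Let $\mathfrak g(s)=(4\pi\tau)^{-1/2}e^{-s^2/(4\tau)}$. The spectral theorem gives $e^{\tau H}=2\int_0^\infty\mathfrak g(s)\mathsf C(s)\,ds$. Completing the square gives $\mathfrak g(s)=e^{\tau\kappa^2-\kappa s}\mathfrak g(s-\frac32t)$. With $h(s)=e^{-\kappa s}|\langle\phi,\mathsf C(s)\chi\rangle|$, we obtain
$$c\ell^{-d/2}\le\int_0^\infty\mathfrak g\big(s-\tfrac32t\big)h(s)\,ds. \tag{15}$$

We always have $h\le\|\chi\|$. So the region $|s-\frac32t|>t/4$ contributes at most $2\|\chi\|e^{-\kappa t/48}$.

For $|s-\frac32t|\le t/4$, use the identity
$$\mathsf C(s)=2\,\mathsf C(s-t)\,\mathsf C(t)-\mathsf C(2t-s).$$
The function $\mathsf C(s-t)\phi$ is supported in $B_{r+t}$. Therefore $h(s)\le2Ae^{-\kappa t}+\|\chi\|e^{-\kappa t/2}$ in this region.

Inserting both bounds in (15) gives
$$c\ell^{-d/2}\le2Ae^{-\kappa t}+3\|\chi\|e^{-kt/48}.$$
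Since $\|\chi\|\le C\ell^{3d/2}$, hypothesis 3 with $b$ large lets us absorb the last term. Thus
$$A\ge c\ell^{-d/2}e^{\kappa t}. \tag{16}$$

**A lower bound on the measure.** By hypothesis 2, the quadratic form of $\ell^2-H$ lies between $\frac12\|\cdot\|_{(\ell)}^2$ and $\frac32\|\cdot\|_{(\ell)}^2$. Since $\mathsf C(t)$ commutes with $H$, Sobolev's inequality gives
$$\|v\|_{L^{2+4/d}}\le C\|v\|_{(\ell)}\le Ce^{\kappa t}\|\chi\|_{(\ell)}\le\ell^Ce^{\kappa t}.$$
Let $\Gamma=\{x\in B_{r+t}:v(x)^2\ge A^2/(2|B_R|)\}$. By Hölder's inequality,
$$\tfrac12A^2\le\int_\Gamma v^2\le|\Gamma|^{2/(d+2)}\ell^{2C}e^{2\kappa t}.$$
By (16), for $b$ large we have $|\Gamma|\ge\ell^{-b}$, and $|v|\ge\ell^{-b}e^{kt}$ on $\Gamma$. $\blacksquare$

*Proof of the lower bound.* Assume (D) and (3).

We first localize the variational problem. Fix a real $\theta\in C_c^\infty(B_1)$ with $\|\theta\|=1$. For real $g\in C_c^\infty$, put $g_y=g\,\theta(\cdot-y)$. Then $g^2=\int g_y^2\,dy$, and
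$$Q(g^2)^{1/2}\le\int Q(g_y^2)^{1/2}dy,\qquad\int\|g_y\|_{(k)}^2dy=\|g\|_{(k)}^2+\|\nabla\theta\|^2\|g\|^2\le(1+Ck^{-2})\|g\|_{(k)}^2 .$$
The form $Q$ is translation invariant. So for each $k$ we can choose $g\in C_c^\infty(B_1)$ with
$$\|g\|_{(k)}=1,\qquad Q(g^2)=\frac{1-o(1)}{2I(k)} .$$

Apply Lemma 8 to $F=W_\varepsilon$, with $\ell=k^3+t$. We check the three hypotheses.

* Hypothesis 1 holds on $\{\int W_\varepsilon g^2\ge1\}$. As $\varepsilon\to0$, the probability of this event tends to $\mathbb P(W(g^2)\ge1)=e^{-(1+o(1))I(k)}$.
* Lemma 5 gives $\mathbb EN_{\ell,R}(W_\varepsilon)\le\frac14$. By (6) and (7), hypothesis 2 fails with probability at most $e^{-I(\ell)/16}\le e^{-c_\mu k^6}$. This is negligible, because $I(k)\le I(1)k^4$.
* Hypothesis 3 holds by (13).

By stationarity, the expected measure of the set in Lemma 8 is $|B_R|\,\mathbb P(|u_\varepsilon(t,0)|\ge\ell^{-b}e^{kt})$. Letting $\varepsilon\to0$, we conclude that
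$$\mathbb P\big(|u(t,0)|\ge\ell^{-b}e^{kt}\big)\ge\ell^{-b}|B_R|^{-1}e^{-(1+o(1))I(k)} .$$
By (13), $\log\ell$ is negligible compared with both $kt$ and $I(k)$. Replace $k$ by $(1+\delta)k$, use (6), and let $\delta\to0$. This completes the proof of Theorem 2. $\blacksquare$

## 7. Moments

*Proof of Theorem 3.* Put $\beta=pt$, so that $t_0\le t\le\beta/p_0$. By (6), $\Phi$ is finite and $\Phi(\beta)\ge c_\mu\beta^{4/3}$ for large $\beta$.

Every sequence with $\beta\to\infty$ and $k\ge\beta^{1/4}$ satisfies (3). Theorem 2 therefore gives, for large $\beta$ and all $k\ge\beta^{1/4}$,
$$e^{-I(k)/(1-\delta)}\le\mathbb P\big(|u(t,0)|>e^{kt}\big)\le e^{-I(k)/(1+\delta)}. \tag{17}$$

*Lower bound.* Choose $k$ with $(1-\delta)\beta k-I(k)\ge\Phi((1-\delta)\beta)-1$. The growth of $\Phi$ forces $k\ge\beta^{1/4}$. By (17), for large $\beta$,
$$\log\mathbb E|u(t,0)|^p\ge\beta k-\frac{I(k)}{1-\delta}\ge\frac{\Phi((1-\delta)\beta)-1}{1-\delta}\ge\Phi((1-\delta)\beta).$$
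This used only the lower tail bound, hence only (D).

*Upper bound.* By the definition of $\Phi$,
$$\beta k-\frac{I(k)}{1+\delta}\le\frac{\Phi((1+2\delta)\beta)-\delta\beta k}{1+\delta}.$$
Integrating the tail in (17) gives
$$\mathbb E|u(t,0)|^p\le e^{\beta^{5/4}}+\beta\int_{\beta^{1/4}}^\infty e^{\beta k-I(k)/(1+\delta)}dk\le e^{\beta^{5/4}}+\frac2\delta\exp\Big(\frac{\Phi((1+2\delta)\beta)}{1+\delta}\Big).$$
For large $\beta$, this is at most $\exp\Phi((1+2\delta)\beta)$. Now replace $\delta$ by $\delta/2$.

*Upper bound for $p\le2$ under (D).* Let $\Lambda=(|B_t|^{-1}\int_{B_t}u(t,x)^2dx)^{1/2}$, and define $\Lambda_\varepsilon$ in the same way from $u_\varepsilon$. Stationarity and Jensen's inequality give $\mathbb E|u(t,0)|^p\le\mathbb E\Lambda^p$.

Apply Proposition 7 with $n=0$ to each realization $Y=W_\varepsilon$. It shows that $\Lambda_\varepsilon\le C\delta^{-1}e^{kt}$ on $\{N_{k,5t}(W_\varepsilon)\le1-\delta\}$. Lemma 5, (7) and (13) then give, for $\delta<\frac14$ and under (3),
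$$\mathbb P\big(\Lambda>e^{(1+\delta)kt}\big)\le e^{-(1-2\delta)^2I(k)} .$$
As at the end of Section 5, $\Lambda$ satisfies the upper bound in (17). The same integration applies.

Finally, the identity for $\mathbb Eu(2t,x)$ follows from (12) by letting $\varepsilon\to0$. $\blacksquare$

*Proof of Corollary 4.* Condition (D+) holds in both cases.

(a) The substitution $g\mapsto a^{d/2}g(a\,\cdot)$ shows that $I(ak)=a^{4-\alpha}I(k)$. By Lemma 5 and polarization, $g\mapsto Q(g^2)$ is continuous on $H^1$, so the supremum defining $\mathcal M$ may be taken over $C_c^\infty$.

By the definitions, $I(k)\ge\frac12$ if and only if $\mathcal M\le k^2$. Hence
$$I(k)=\frac12\Big(\frac k{\sqrt{\mathcal M}}\Big)^{4-\alpha},\qquad\Phi(\beta)=\frac{3-\alpha}2\Big(\frac{2\sqrt{\mathcal M}}{4-\alpha}\,\beta\Big)^{\frac{4-\alpha}{3-\alpha}} .$$
Theorems 2 and 3 give the claims.

(b) We have $Q(g^2)\le\gamma(0)\|g\|^4$, and equality is approached as $g^2$ concentrates at a point. Thus $I(k)\sim k^4/(2\gamma(0))$ as $k\to\infty$. It follows that $\Phi(\beta)\sim\frac34(\gamma(0)/2)^{1/3}\beta^{4/3}$, and Theorem 3 applies. $\blacksquare$
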